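\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A bijective proof of Biane's factorisation for Markov chains on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biane showed that, when a Markov chain on a ring is lifted to covering trees, the first minors of the lifted matrix factorise into a monomial and the first minors of the original one. We prove this by a short count of square arrays of signs. The count also gives the weight preserving bijection that Biane asked for.
\end{abstract}
\maketitle

\section{Introduction}
By Kirchhoff's theorem, the first minors of the transition matrix of a finite Markov chain count the rooted covering trees of its state space. These trees are the states of a second Markov chain \cite{AT}, whose first minors therefore count trees of trees. Biane \cite{B} proved that the latter minors factorise when the original chain lives on a ring. His proof shows that the expected factors are prime, proves by a case analysis that each of them divides the minor, compares degrees, and computes one coefficient. He asked for a bijective proof.

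The factorisation has since been extended to all irreducible chains. Biane and Chapuy \cite{BC} construct invariant subspaces and conclude again by primality and degrees. The shortest proof we know of is that of Chewi and Anantharam \cite{CA}, which is close to earlier work of Athanasiadis \cite{A}. It counts the closed lifts of closed walks of every length, regroups the walks by inclusion--exclusion, passes to characteristic polynomials through a zeta function, and differentiates to return to trees. Neither argument gives a bijection.

In this paper we treat only the ring, and we count the trees directly. A tree of trees is an $n\times n$ array of signs. Once the position of its first row of plus signs is fixed, the other rows can be chosen independently. They give $n-1$ of the $n$ factors, and the sum over the position gives the remaining one. No divisibility argument, characteristic polynomial or power series is needed. The description of the lifted graph, and the observation that forests on one of its lines encode trees of the ring, come from \cite[\S 5.1 and \S 5.3]{B}; we prove what we use of them. The decomposition along a row and the resulting bijection are, to our knowledge, new.

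Section 2 recalls Kirchhoff's formula and the lifted chain. Section 3 states the theorem, and section 4 proves it.

\section{Markov chains and their covering trees}

\subsection{Kirchhoff's formula}
Let $Q=(q_{ij})_{i,j\in X}$ be the matrix of transition rates of an irreducible Markov chain on a finite set $X$; its rows sum to $0$. Its graph $(X,E)$ has an edge $(i,j)$, of weight $q_{ij}$, whenever $q_{ij}>0$. A {\sl covering tree rooted at $i$} is a choice of one outgoing edge at each vertex other than $i$, such that the chosen edges lead from every vertex to $i$. Let $T_i$ be the set of these trees, and let $\pi(t)$ be the product of the weights of the edges of $t$. Write $Q^{(i)}$ for $Q$ without its row and column $i$. The matrix-tree theorem states that
\begin{equation}\label{kirch}
\mu(i):=\det(-Q^{(i)})=\sum_{t\in T_i}\pi(t).
\end{equation}
Moreover the solutions of $\nu Q=0$ are the multiples of $\mu$. For these classical facts see \cite{CK} and \cite[\S 4.4]{LP}.

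\subsection{The lifted chain}
Let $T=\bigcup_i T_i$. Given $s\in T_i$ and an edge $(i,j)$, erase the edge of $s$ leaving $j$ and insert $(i,j)$. The result is a tree $t\in T_j$, and the lifted chain jumps from $s$ to $t$ at rate $q_{ij}$. We call $R$ its matrix of transition rates, and also write $T$ for its graph.

Anantharam and Tsoucas \cite{AT} showed that this chain is irreducible and that $\pi R=0$. For the ring, irreducibility will be visible in section \ref{structure}. For completeness, here is the usual argument for $\pi R=0$. Let $t\in T_j$. Adding an edge $(j,k)$ to $t$ creates one cycle. Erasing the edge $(i,j)$ of this cycle which enters $j$ gives a tree $s$ which jumps to $t$, with $\pi(s)q_{ij}=\pi(t)q_{jk}$. Every $s$ which jumps to $t$ arises from exactly one $k$, namely the successor of $j$ in $s$. Summing over $k$ gives $(\pi R)(t)=0$.

\section{Biane's polynomial}
Put $\rho(t)=\det(-R^{(t)})$ for $t\in T$. By the facts above, applied to $R$, the vectors $\rho$ and $\pi$ are proportional. Following \cite{B}, define $\Psi$ by
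\begin{equation}\label{psi}
\rho(t)=\pi(t)\Psi\qquad\text{for all }t\in T.
\end{equation}
The {\sl ring of size $n$} has vertices $1,\ldots,n$, read modulo $n$, and edges $(i,i\pm1)$, with arbitrary positive weights. The following is the main result of \cite{B}.

\begin{theorem}[Biane]\label{th}
For the ring of size $n\geq3$ one has
$$\Psi=\prod_{i=1}^n\det(-Q^{(i)}).$$
\end{theorem}

Since the weights are arbitrary, this is an identity of polynomials in the $2n$ variables $q_{i,i\pm1}$. By (\ref{psi}) it is enough to compute $\rho(t)$ for one tree $t$. By (\ref{kirch}), this amounts to summing the weights of the covering trees of the graph $T$ rooted at $t$.

\section{Proof of Theorem \ref{th}}

\subsection{The graph $T$ as a square array}\label{structure}
Two edges leave the vertex $i$ of the ring. We call them $+$, of weight $a_i=q_{i,i+1}$, and $-$, of weight $b_i=q_{i,i-1}$. The two edges of $T$ leaving a tree rooted at $i$ inherit these signs and weights. A word in the two signs is {\sl increasing} if it has the form $-\cdots-+\cdots+$, where either block may be empty.

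Let $[i,j]$ be the covering tree of the ring obtained by orienting the path $j+1,j+2,\ldots,j+n$ towards $i$. Every covering tree is of this form. Reading its signs around the ring from the root, we see that
\begin{equation}\label{words}
T_i\text{ is the set of increasing words on the vertices }i+1,\ldots,i+n-1.
\end{equation}
In particular
\begin{equation}\label{mu1}
\mu(1)=\sum_{k=1}^n\pi([1,k])=\sum_{k=1}^n b_2\cdots b_k\,a_{k+1}\cdots a_n.
\end{equation}

Arrange $T$ in an $n\times n$ array whose $j$th row from the top is
$$[j+1,j],\quad[j+2,j],\quad\ldots,\quad[j+n,j]=[j,j].$$
A jump of the root along its path just reverses one edge. A jump off an end of the path takes $[j,j]$ to $[j+1,j+1]$, or $[j+1,j]$ to $[j,j-1]$. Hence, as in Figure \ref{fig},
\begin{itemize}
\item the edge $+$ goes one step right, except in the last column, where it goes one step down;
\item the edge $-$ goes one step left, except in the first column, where it goes one step up.
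\end{itemize}
Vertical steps are taken modulo $n$. We call the bottom right cell $[n,n]$ the {\sl corner}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,thick,x=1.5cm,y=1cm]
\foreach \rw in {1,2,3,4}{
  \foreach \cl in {1,2,3,4}{
    \pgfmathtruncatemacro{\rt}{mod(\rw+\cl-1,4)+1}
    \node (v\rw-\cl) at (\cl,-\rw) {$[\rt,\rw]$};}}
\foreach \aa/\bb in {1/2,2/3,3/4}{
  \foreach \rw in {1,2,3,4}{
    \draw (v\rw-\aa) to[bend left=12] (v\rw-\bb);
    \draw[gray] (v\rw-\bb) to[bend left=12] (v\rw-\aa);}
  \draw (v\aa-4) -- (v\bb-4);
  \draw[gray] (v\bb-1) -- (v\aa-1);}
\draw (v4-4.east) to[bend right=30] (v1-4.east);
\draw[gray] (v1-1.west) to[bend right=30] (v4-1.west);
\node at (6.3,-2.5) {$\renewcommand{\arraystretch}{1.7}
\begin{array}{cccc}
\ominus&-&+&+\\ \hline
+&+&+&+\\ \hline
-&-&+&\oplus\\
-&-&-&\oplus
\end{array}$};
\end{tikzpicture}
\caption{Left: the graph $T$ for $n=4$, with the edges $+$ in black and $-$ in grey. Right: a covering tree of $T$ with $k=2$. The signs prescribed by Lemma \ref{rows} outside row $k$ are circled.}\label{fig}
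\end{figure}

\subsection{The covering trees of $T$}
A covering tree of $T$ rooted at the corner chooses a sign in every other cell. We complete it by writing $+$ in the corner, which multiplies its weight by $a_n$.

\begin{lemma}\label{rows}
An array of signs with $+$ in the corner leads from every cell to the corner if and only if its rows are increasing and, for some $k\in\{1,\ldots,n\}$,
\begin{center}
rows $j<k$ begin with $-$,\qquad row $k$ is all $+$,\qquad rows $j>k$ end with $+$.
\end{center}
Such a $k$ is unique, being the first row which begins with $+$.
\end{lemma}

\begin{proof}
Suppose that every cell leads to the corner. Adjacent signs $+-$ in a row would form a cycle avoiding the corner, so the rows are increasing. For the same reason the first column is not all $-$. Let $k$ be the first row which begins with $+$; being increasing, it is all $+$. If a row $l>k$ ended with $-$, then $l<n$ and no chosen edge would leave the rows $k,\ldots,l$, since their only exits are $-$ at the start of row $k$ and $+$ at the end of row $l$. This is impossible.

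Conversely, suppose that the conditions hold. From a cell of the first column one moves up, cyclically, until one meets a $+$. This happens in a row $j\geq k$, which is then all $+$, so one crosses it and descends to the corner. From a cell of the last column one descends until one meets the corner or a $-$. In the second case the row is all $-$ and leads to the first column. Finally, every cell of an increasing row leads to one of these two columns.
\end{proof}

\subsection{The count}
Fix $k$. The conditions of Lemma \ref{rows} bear on each row separately, and they force $+$ in the corner. By (\ref{words}),
\begin{itemize}
\item a row $j<k$ is a $-$ at the vertex $j+1$, followed by an arbitrary tree of $T_{j+1}$, so it contributes $b_{j+1}\,\mu(j+1)$;
\item row $k$ contributes $a_1\cdots a_n$;
\item a row $j>k$ is an arbitrary tree of $T_j$, followed by a $+$ at the vertex $j$, so it contributes $a_j\,\mu(j)$.
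\end{itemize}
Whatever the value of $k$, each of $\mu(2),\ldots,\mu(n)$ occurs exactly once. Therefore
$$a_n\,\rho([n,n])=a_1\cdots a_n\;\mu(2)\cdots\mu(n)\sum_{k=1}^n b_2\cdots b_k\,a_{k+1}\cdots a_n.$$
The sum is $\mu(1)$ by (\ref{mu1}), and $a_1\cdots a_{n-1}=\pi([n,n])$. Thus $\Psi=\mu(1)\cdots\mu(n)$, which is Theorem \ref{th}.\qed

\subsection{Final remark}
The count is a bijection from the covering trees of $T$ rooted at $[n,n]$ to $T_1\times\cdots\times T_n$. Given an array, delete its first row of plus signs, say row $k$, then delete the first sign of each row above it and the last sign of each row below it. The $n-1$ remaining words, from top to bottom, are the trees $t_2,\ldots,t_n$, and the signs deleted from them spell $t_1=[1,k]$. For the inverse, read $k$ from $t_1$ and put the signs back. For instance, the array of Figure \ref{fig} corresponds to $([1,2],[2,3],[3,1],[4,3])$. The covering tree of $T$ has weight $\pi([n,n])\,\pi(t_1)\cdots\pi(t_n)$, so this answers the question of \cite[\S 5.5]{B}. We do not address the analogous question for general graphs, raised in \cite{BC}.

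\end{document}
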